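\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\newtheorem{mcoro}[mtheo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\ag}{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Prescribed Tsfasman--Vl\u adu\c t invariants]{On Infinite Global Fields with Prescribed Tsfasman--Vl\u adu\c t Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
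Lebacque proved that finitely many Tsfasman--Vl\u adu\c t invariants of an infinite global field can be made positive. We show that they can be given any sufficiently small values, subject for number fields to the strict form of the trivial inequalities, while all the other invariants vanish. This determines the finite supports, and gives infinite number fields with exactly one non-zero invariant. We also prove that every set of primes is the prime support of an asymptotically good infinite number field. The results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}

Extending work of Ihara \cite{Iha}, Tsfasman and Vl\u adu\c t \cite{TV} attached to an infinite global field a family of real numbers which measure how many places of each norm it has. Lebacque \cite{Leb1} asked which families occur. We answer this question for finitely supported families, up to scaling and apart from some boundary cases.

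\subsection{} We keep the notation of \cite{Leb1}. The ground field $\mathcal Q$ is $\Q$ in the number field case $(NF)$ and $\F_r(t)$ in the function field case $(FF)$, and logarithms are taken to base $e$ and $r$ respectively. An infinite global field is an infinite separable algebraic extension $\KK$ of $\mathcal Q$, with constant field $\F_r$ in the case $(FF)$. A global field $K$ has degree $n_K$ over $\mathcal Q$ and genus $g_K$, where $g_K=\frac12\log|D_K|$ for a number field. Let $A_f$ be the set of prime powers $(NF)$ or of positive powers of $r$ $(FF)$, and let $A$ be $A_f\cup\{\R,\C\}$ or $A_f$ accordingly. Write $\Phi_q(K)$ for the number of places of norm $q$, or of real or complex places if $q=\R$ or $\C$. For a tower $\{K_j\}$ with union $\KK$, the limits
$$\phi_q(\KK)=\lim_j \Phi_q(K_j)/g_{K_j}\quad(q\in A),\qquad \phi_\infty(\KK)=\lim_j n_{K_j}/g_{K_j}$$
exist and depend only on $\KK$. Counting only the places above a place $u$ of a global subfield $k$ gives the relative invariants $\phi_{u,q}$. The \emph{support} of $\KK$ is $\{q\in A : \phi_q>0\}$. Its \emph{prime support} over $k$ is the set of finite places $u$ of $k$ for which some $\phi_{u,q}$ is positive. Comparing local and global degrees, one has for every prime $p$
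\begin{equation}\label{triv}
(NF)\qquad \sum_{m\ge1}m\phi_{p^m}\le\phi_\R+2\phi_\C=\phi_\infty .
\end{equation}

\subsection{} The main theorem of \cite{Leb1} says that every finite subset of $A_f$ is contained in a support. In \cite{Leb2}, Lebacque obtained this while also excluding finitely many given places from the prime support, the chosen invariants being particular rational multiples of $\phi_\infty$. Hess, Stichtenoth and Tutdere \cite{HST} gave explicit constructions for function fields, including towers with a single non-zero invariant. Hajir, Maire and Ramakrishna \cite{HMR} showed that the support can be infinite. To our knowledge, no asymptotically good infinite number field has had all its invariants determined. In particular, the question raised in \cite{Leb1} of whether all but one of them can vanish has remained open. Our main result is the following.

\begin{mtheo}\label{A}
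Let $\Sigma\subset A_f$ be finite and let $0<\theta<1$. There is $\varepsilon>0$ with the following property. Let $(a_q)_{q\in A}$ be real numbers in $[0,\varepsilon]$ such that $a_q=0$ for $q\in A_f\setminus\Sigma$ and
$$(NF)\qquad\sum_{m\ge1}m\,a_{p^m}\le\theta\,(a_\R+2a_\C)\quad\text{for every prime }p.$$
Then, in both cases $(NF)$ and $(FF)$, there is an infinite global field $\KK$ with $\phi_q(\KK)=a_q$ for every $q\in A$.
\end{mtheo}

By \eqref{triv}, the statement is false for $\theta>1$ and $\Sigma\ne\emptyset$. The case $\theta=1$, which we settle only for rational ratios, is discussed in \S\ref{remarks}.

\begin{mcoro}\label{B}
\begin{enumerate}
\item Every finite subset of $A$ is the support of an infinite function field. A non-empty finite subset of $A$ is the support of an infinite number field if and only if it contains $\R$ or $\C$.
\item Every real number close enough to $1$ is the limit of the Brauer--Siegel ratio $\log(h_{K_j}R_{K_j})/g_{K_j}$ in some tower of number fields.
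\end{enumerate}
\end{mcoro}

\subsection{} Infinite supports of number fields are restricted by the Chebotarev theorem (see \cite[\S6]{Leb1} and \S\ref{remarks}). For prime supports there is no restriction at all.

\begin{mtheo}\label{C}
Every set of finite places of $\mathcal Q$ is the prime support of an infinite global field with $\phi_\infty>0$. The value of $\phi_\infty$ can be chosen independently of the set.
\end{mtheo}

Both theorems come from a relative statement.

\begin{mtheo}\label{D}
Let $k$ be a global field and $T_0$ a finite non-empty set of finite places of $k$, containing a place of norm $r$ in the case $(FF)$. There is $\gamma_0\ge0$ with the following property. Let $\gamma>\gamma_0$, let $x_u\in[0,1]$ for $u\in T_0$, and let $P$ be any set of finite places of $k$ disjoint from $T_0$. Then there is a tower $\{N_j\}$ in the solvable closure of $k$, without constant extension and unramified at $T_0$ and at the archimedean places, such that, with $d_j=[N_j:k]$:
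\begin{enumerate}
\item $g_{N_j}/d_j\to\gamma$;
\item above $u\in T_0$, the field $N_j$ has $(x_u+o(1))d_j$ places of norm $\N u$, and $o(d_j)$ other places;
\item every $u\in P$ is in the prime support of $\bigcup N_j$;
\item above each finite place $u\notin T_0\cup P$, the field $N_j$ has $o(d_j)$ places.
\end{enumerate}
\end{mtheo}

\subsection{} As in \cite{Leb1,Leb2}, invariants are made to vanish by means of the Galois groups of cohomological dimension $2$ found by Labute \cite{Lab} and Schmidt \cite{Sch1,Sch2}. These groups are torsion-free, so a place which does not split completely has infinite local degree. The difficulty is that unwanted places may split completely. Any one of them can be removed by allowing ramification at an auxiliary prime where a certain Kummer class is a non-residue \cite[\S4]{Sch1}. But doing this infinitely often over a fixed field would give $\phi_\infty=0$.

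We therefore choose the auxiliary primes in layers of large degree $n$ of an unramified tower. We show that a bounded number of primes of norm at most $e^{\epsilon n}$ takes care of most places above a given one, so that the total cost in genus converges. For number fields this requires a form of Linnik's theorem on the least non-residue \cite{Lin} which is uniform in the degree. After each choice the unramified tower is cut down by the method of \cite{HMR}. The resulting fields are ramified at infinitely many places, as are the function field towers of Duursma, Poonen and Zieve \cite{DPZ}.

\medskip
Section 2 collects standard tools, and Section 3 contains the analytic estimates. In Section 4 we study a criterion for cohomological dimension $2$ which can be maintained along a tower. Theorems \ref{C} and \ref{D} are proved in Section 5, and Theorem \ref{A} in Section 6.

\section{Basic facts on characters and towers}

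\subsection{} Throughout, $\ell$ is a prime different from the characteristic, and ``split'' means completely split. For a field $F$ we put $F^\times/\ell=F^\times/F^{\times\ell}$ and $H^i(F)=H^i(F,\F_\ell)$. A character $\xi\in H^1(F)$ cuts out a cyclic extension $F(\xi)$. If $F$ is global, the component $\xi_v\in H^1(F_v)$ is also viewed as a character of $F_v^\times/\ell$. For a finite set $Z$ of places of $F$ or of a subfield, $Z(F)$ is the set of places of $F$ above $Z$. We write $V^Z(F)$ for the finite group of classes in $F^\times/\ell$ whose valuation is divisible by $\ell$ at every finite place outside $Z(F)$.

\begin{lemma}\label{exist}
Let $Z$ be a finite set of places of $F$, containing the real ones if $\ell=2$. For $v\in Z$ let $C_v$ be a subgroup of $F_v^\times/\ell$ and let $\psi_v\in H^1(F_v)$. Suppose that $\sum_{v\in Z}\psi_v(\alpha)=0$ for every $\alpha\in V^Z(F)$ which lies in all the $C_v$. Then there is $\xi\in H^1(F)$, unramified outside $Z$, such that $\xi_v=\psi_v$ on $C_v$ for all $v\in Z$.
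\end{lemma}

\begin{proof}
For $v\notin Z$ let $C_v$ be the image of the units. By hypothesis the character $\sum_{v\in Z}\psi_v$ of the compact group $\prod_vC_v$ factors through the image of this group in the id\`ele class group modulo $\ell$-th powers. Extend it to the whole of the latter group and apply class field theory.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $\mu_\ell\not\subset F$, and let $F'/F$ be a finite Galois $\ell$-extension. Then $F^\times/\ell=(F'^\times/\ell)^{\Gal(F'/F)}$, and $F^\times/\ell$ injects into $F'(\mu_\ell)^\times/\ell$.
\end{lemma}

\begin{proof}
We have $\mu_\ell(F')=1$, so the first assertion follows from inflation--restriction. The second follows since $[F'(\mu_\ell):F']$ is prime to $\ell$.
\end{proof}

Put $g^*=g$ $(NF)$ and $g^*=g-1$ $(FF)$. For a tame Galois extension $M/L$ without constant extension, with ramification indices $e_v$, the Riemann--Hurwitz formula reads
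\begin{equation}\label{RH}
\frac{g_M^*}{[M:L]}=g_L^*+\frac12\sum_v\Big(1-\frac1{e_v}\Big)\log\N v .
\end{equation}

\subsection{} Let $\LL/K$ be a Galois pro-$\ell$ extension of a global field, unramified at all places and without constant extension. We call it a \emph{GS-tower} if its group has a finite presentation with $d$ generators and with relations of Zassenhaus depths $e_i\ge2$, such that $1-dt+\sum_it^{e_i}<0$ for some $t\in(0,1)$. It is then infinite, by the theorem of Golod, Shafarevich and Vinberg \cite[\S1]{HMR}. A \emph{layer} is a finite Galois subextension of $\LL/K$. A property holds for \emph{large} layers if it holds for all those containing some fixed layer.

\begin{lemma}\label{start}
Let $k$ and $T_0$ be as in Theorem \ref{D}. There are a cyclic extension $k_1/k$ of degree $\ell$ and a GS-tower $\LL/k_1$ such that $T_0$ and the archimedean places split in $\LL/k$.
\end{lemma}

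\begin{proof}
This is the classical construction recalled in \cite[\S3]{Leb1}. The Grunwald--Wang theorem gives $k_1$, split at the required places and ramified at as many places as we wish. Let $\LL$ be its maximal unramified pro-$\ell$ extension split at $T_0$. By genus theory the number $d$ of generators of $\Gal(\LL/k_1)$ can be made arbitrarily large. By Shafarevich's bound there are at most $d+O(1)$ relations, the constant depending only on $k$, $T_0$ and $\ell$. Take $t=2/d$.
\end{proof}

The next lemma is the cutting argument of \cite{HMR}.

\begin{lemma}\label{cut}
Let $\LL/K$ be a GS-tower and let $m\ge1$. For every large layer $L$ and any $m$ finite places of $L$, there is a GS-tower $\LL'/K$ with $L\subset\LL'\subset\LL$ such that these places split in $\LL'/L$.
\end{lemma}

\begin{proof}
Choose $e\ge2$ with $1-dt+\sum t^{e_i}+mt^e<0$. For large $L$, the group $\Gal(\LL/L)$ lies in the $e$-th term of the Zassenhaus filtration of $\Gal(\LL/K)$. The $m$ Frobenius elements then lift to words of depth at least $e$, which we add to the relations.
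\end{proof}

\section{On small non-residues in towers}

\subsection{} In this subsection and the next, $E$ is a number field and $\mathcal E/E$ is an infinite unramified Galois pro-$\ell$ extension. The field $F$ runs through its finite Galois subextensions, and $n=[F:E]$ tends to infinity. Thus $n_F$ and $g_F$ are $O(n)$. To each non-trivial zero $\rho$ of $\zeta_F$, counted with multiplicity, attach $\lambda=n(1-\rho)$, so that $\re\lambda\ge0$. The Hadamard factorisation \cite[Theorem 5.6]{IK} gives, uniformly for $0<z\le n$,
\begin{align}
-\frac1n\frac{\zeta_F'}{\zeta_F}\Big(1+\frac zn\Big)+\sum_\lambda\re\frac1{z+\lambda}&=\frac1z+O(1),\label{H1}\\
\frac1{n^2}(\log\zeta_F)''\Big(1+\frac zn\Big)+\sum_\lambda\frac1{(z+\lambda)^2}&=\frac1{z^2}+O\Big(\frac1n\Big).\label{H2}
\end{align}
All the terms on the left of \eqref{H1} are non-negative.

\begin{lemma}\label{pnt}
Let $0<a<b$. The sum of $1/\N\pg$ over the primes of $F$ of absolute degree one with $an<\log\N\pg\le bn$ tends to $\log(b/a)$.
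\end{lemma}

\begin{proof}
Fix $X\ge1$. Taking $z=X$ in \eqref{H1} gives, for $n\ge X$,
\begin{equation}\label{count}
\sum_\lambda|X+\lambda|^{-2}=O(1/X),
\end{equation}
with a constant independent of $X$. So there are $O(X)$ zeros with $|\lambda|\le X$.

We claim that there are none when $n$ is large. The argument uses multiplicities, in the spirit of Stark \cite{Sta}. Write $\zeta_F(s)=\prod_\psi L(s,\psi)^{\psi(1)}$, over the irreducible characters of the $\ell$-group $\Gal(F/E)$. Each $\psi$ is induced from an ideal class character of an unramified extension of $E$ of degree $\psi(1)$. Hence $L(s,\psi)$ is holomorphic away from $1$, and has no zero at $1$. A zero with $|\lambda|\le X$ is therefore a zero of some $L(s,\psi)$ with $\psi(1)=O(X)$. By Hermite's theorem and the finiteness of class numbers, these functions belong to a finite set independent of $F$. They have no zero in a fixed neighbourhood of $1$, and the claim follows.

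For $z>0$ and $|\lambda|>X$ we have $|z+\lambda|\ge|\lambda|\ge|X+\lambda|/2$. By \eqref{count}, the sum in \eqref{H2} is thus $O(1/X)$ for large $n$. As $X$ is arbitrary, the first term of \eqref{H2} tends to $z^{-2}$ for every $z>0$. This term is the Laplace transform of the positive measure which, for each prime $\pg$ and each $m\ge1$, puts mass $u^2/(m\N\pg^m)$ at $u=m\log\N\pg/n$. By the continuity theorem \cite[XIII.1]{Fel}, these measures converge to $u\,du$ on bounded intervals. Integrating $u^{-2}$ gives
$$\sum_{an<\log\N\pg^m\le bn}\frac1{m\N\pg^m}\longrightarrow\log\frac ba .$$
A given integer equals $\N\pg^m$ at most $n_F$ times. So the terms where $\N\pg^m$ is not a prime number contribute $O(ne^{-an/3})$.
\end{proof}

\subsection{} We next show that only boundedly many characters are biased on these primes. The idea of amplifying the bias on products of small primes is Linnik's \cite{Lin}.

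\begin{lemma}\label{linnik}
Fix an integer $M\ge1$ and real numbers $0<a<b$ and $\eta>0$. There is $h_0$ such that the following holds for large $n$. If $\PP$ is any set of primes $\pg\nmid M$ of $F$ with $an<\log\N\pg\le bn$, then at most $h_0$ ray class characters $\psi$ of $F$ modulo $M$ satisfy
$$\Big|\sum_{\pg\in\PP}\frac{\psi(\pg)}{\N\pg}\Big|\ge\eta .$$
\end{lemma}

\begin{proof}
Implied constants depend only on $E,M,a,b,\eta$. Put $y=e^{an/2}$, and let $\mathcal R$ be the set of primes which divide $M$ or have norm at most $y$. Define
$$D_\psi(z)=\prod_{\pg\notin\mathcal R}\big(1-\psi(\pg)\N\pg^{-1-z/n}\big)^{-1}.$$
This function continues to an entire function if $\psi\neq1$. For $\re z\ge1/2$ and every $\psi$, \eqref{H1} gives
\begin{equation}\label{right}
\log|D_\psi(z)|\le\log D_1(1/2)\le-\frac1{\log y}\frac{\zeta_F'}{\zeta_F}\Big(1+\frac1{2n}\Big)=O(1).
\end{equation}
In particular $\sum_{\PP}1/\N\pg\le e^{b/2}\log D_1(1/2)\le H$ for a constant $H$.

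We first prove that, for $X\ge1$, $n\ge4X$ and $\psi\ne1$,
\begin{equation}\label{disc}
\log|D_\psi(z)|\le O(Xe^{aX/2})\qquad(|z|\le X).
\end{equation}
Put $z'=X+i\im z$, $s=1+z/n$ and $s'=1+z'/n$. Let $\Lambda$ be the completed $L$-function of the primitive character attached to $\psi$. The points $s,s'$ have the same imaginary part, so the Hadamard factorisation gives $|\Lambda(s)/\Lambda(s')|=\prod_\rho|s-\rho|/|s'-\rho|$. Each factor is at most $1$, because $\re\rho\le1$ and $|\re s-1|\le\re s'-1$.

One passes from $\Lambda$ to $D_\psi$ by removing the conductor factor, the gamma factors and the Euler factors at $\mathcal R$. On the segment $[s,s']$, which has length at most $2X/n$, the logarithmic derivative of their product is
$$\ll n+\sum_{\N\pg\le y}\frac{\log\N\pg}{\N\pg^{1-X/n}}\ll n+y^{(X+1)/n}\sum_\pg\frac{\log\N\pg}{\N\pg^{1+1/n}}\ll ne^{aX/2},$$
again by \eqref{H1}. Together with \eqref{right} at $z'$, this proves \eqref{disc}.

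Now let $\psi_1,\dots,\psi_h$ be distinct characters whose sums $\beta_i$ over $\PP$ satisfy $|\beta_i|\ge\eta$. Let $m$ be a large integer, to be fixed below. Choose complex numbers $\epsilon_i$ of modulus one with $\epsilon_i\beta_i^m=|\beta_i|^m$, and put $c(\ag)=h^{-1}\sum_i\epsilon_i\psi_i(\ag)$. The Cauchy--Schwarz inequality gives
$$\eta^{2m}\le\Big|\sum_{\pg_1,\dots,\pg_m\in\PP}\frac{c(\pg_1\cdots\pg_m)}{\N(\pg_1\cdots\pg_m)}\Big|^2\le H^m\,m!\sum_{\ag}\frac{|c(\ag)|^2}{\N\ag},$$
where $\ag$ runs over the products of $m$ primes of $\PP$. For these ideals, $u_\ag=\log\N\ag/n$ lies in $(am,bm]$. For $j\ge1$, the following sum over all ideals prime to $\mathcal R$ therefore satisfies
$$J:=\sum_\ag\frac{|c(\ag)|^2}{\N\ag}\,u_\ag^je^{-u_\ag}\ \ge\ (am)^j\,\frac{(\eta^2e^{-b}/H)^m}{m!}.$$
On the other hand,
$$J=\frac{(-1)^j}{h^2}\sum_{i,i'}\epsilon_i\bar\epsilon_{i'}\,D^{(j)}_{\psi_i\bar\psi_{i'}}(1).$$
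Apply Cauchy's inequality on $|z-1|=1/2$ when $i=i'$, using \eqref{right}. Apply it on $|z-1|=X$ when $i\ne i'$, using \eqref{disc} with $X+1$ in place of $X$. For $n\ge4(X+1)$ we obtain
$$\frac{(amX)^j}{j!}\cdot\frac{(\eta^2e^{-b}/H)^m}{m!}\le\exp\big(O(Xe^{aX/2})\big)+O\Big(\frac{(2X)^j}{h}\Big).$$
Take $X=\frac3{2a}\log m$ and $j=\lfloor amX\rfloor$. By Stirling's formula the left side is at least $\exp(\frac12m\log m-O(m))$. The first term on the right is $\exp(O(m^{3/4}\log m))$. Fix $m$ so large that this term is at most half of the left side. The inequality then bounds $h$ independently of $F$ and $\PP$.
\end{proof}

\subsection{} We return to arbitrary global fields.

\begin{prop}\label{nonres}
Let $\LL/K$ be a GS-tower with $\mu_\ell\not\subset K$. Let $\chi,\chi'\in H^1(K)$ be such that every non-trivial linear combination of them is ramified. Let $Z$ be a finite set of finite places of $K$, containing those where $\chi$ or $\chi'$ ramifies, and let $0<a<b$. There is $h_0$ such that every large layer $L$, of degree $n$ over $K$, has a finite set $\PP$ of places outside $Z(L)$, carrying a probability measure, with the following properties:
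\begin{enumerate}
\item $\#\PP\to\infty$, and every $\qg\in\PP$ satisfies
$$\N\qg\equiv1\bmod\ell,\quad an<\log\N\qg\le bn,\quad\chi_\qg\neq0,\quad\chi'_\qg=0;$$
\item with at most $h_0$ exceptions, each $\alpha\in V^Z(L)$ is an $\ell$-th power in $L_\qg$ with probability at most $3/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=L(\mu_\ell)$. We construct a set $\PP'$ of places of $F$ of local degree one over $L$, with weights proportional to $1/\N\pg$, and take its image in $L$.

$(NF)$ Let $\PP'$ consist of the primes of absolute degree one, with norm in the required range, which split in $F(\chi')$ but not in $F(\chi,\chi')$. For large $n$ they lie neither above $\ell$ nor above $Z$. The field $K(\mu_\ell,\chi,\chi')$ is linearly disjoint from $\LL$ over $K$. So Lemma \ref{pnt} applies to $F$, $F(\chi')$ and $F(\chi,\chi')$ with the same $n$, and gives
$$\sum_{\pg\in\PP'}1/\N\pg\longrightarrow\kappa:=(\ell^{-1}-\ell^{-2})\log(b/a)>0.$$
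For $\alpha\in V^Z(L)$, the $\ell$-th power residue symbol of $\alpha$ is a ray class character $\psi_\alpha$ of $F$ modulo $M$, where $M$ is $\ell^3$ times the product of the rational primes under $Z$. These characters are distinct by Lemma \ref{descent}. If $\psi_\alpha(\pg)=1$ with probability more than $3/4$, then $\re\sum_{\PP'}\psi_\alpha(\pg)/\N\pg\ge\kappa/3$ for large $n$. Lemma \ref{linnik} bounds the number of such $\alpha$.

$(FF)$ Let $\F_{r'}$ be the constant field of $F$, and choose $d$ with $an<\log r'^d\le bn$. Let $\PP'$ consist of the places of norm $r'^d$ which split in $F(\chi')$ but not in $F(\chi,\chi')$. We discard the $O(nr'^{d/2})$ places which lie above $Z$ or have local degree greater than one over $L$.

Let $1\neq\alpha\in V^Z(L)$. Apply Lemma \ref{descent} to the compositum of $L(\chi,\chi')$ with the constant extension of $L$ of degree $\ell$. It shows that $F(\chi,\chi',\alpha^{1/\ell})/F$ has degree $\ell^3$ and no constant extension. Its genus is $O(n)$ by \eqref{RH}. By Weil's theorem, each element of its Galois group is the Frobenius of $r'^d/(\ell^3d)+O(nr'^{d/2})$ places of norm $r'^d$. The same estimate for $F(\chi,\chi')$ gives $\#\PP'\to\infty$. The probability in (2) is thus $1/\ell+o(1)$, uniformly in $\alpha\ne1$.
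\end{proof}

\section{On Galois groups of cohomological dimension two}

\subsection{} Let $\ell$ be odd, and let $K$ be a global field with $\mu_\ell\not\subset K$. Fix $\chi_1,\chi_2\in H^1(K)$ all of whose non-trivial linear combinations are ramified. Let $L/K$ be a finite unramified Galois $\ell$-extension. We use the same letters for the restrictions of the $\chi_i$ to $L$. A finite place $w$ of $L$ is \emph{neutral} if $\chi_{1,w}=\chi_{2,w}=0$.

A \emph{frame} of $L$ is a triple $(S_1,S_2,T)$ of finite sets of finite places satisfying the two conditions below, where $S=S_1\cup S_2$.
\begin{itemize}
\item[(F1)] The characters $\chi_1,\chi_2$ are unramified outside $S$, and the places of $T$ are neutral. Every $v\in S_i$ satisfies $\N v\equiv1\bmod\ell$, $\chi_{i,v}\ne0$ and $\chi_{3-i,v}=0$.
\item[(F2)] The groups $B_1$ and $B_2$ are trivial. Here $B_i$ consists of the $\alpha\in V^{S\cup T}(L)$ which are $\ell$-th powers at every place of $S_{3-i}$ and satisfy $\chi_{i,v}(\alpha)=0$ for every $v\in S_i$.
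\end{itemize}
By (F1) the three sets are disjoint, and $S_1,S_2$ are non-empty.

The kernel of a non-zero unramified local character consists of the classes of valuation divisible by $\ell$. This gives the following rule, for any triple satisfying (F1).
\begin{itemize}
\item[$(*)$] If a new place $\qg$ is added to $S_i$ and (F1) is preserved, then $B_i$ is unchanged, and $B_{3-i}$ is replaced by the subgroup of its elements which are $\ell$-th powers at $\qg$.
\end{itemize}

Let $L_S^T$ be the maximal pro-$\ell$ extension of $L$ unramified outside $S$ and split at $T$. We use two results of Schmidt, the second of which rests on Labute's theory of mild groups \cite{Lab}. Cohomology has coefficients in $\F_\ell$.
\begin{itemize}
\item[(S1)] If no non-trivial element of $V^T(L)$ is an $\ell$-th power at all places of $S$, then $H^2(\Gal(L_S^T/L))$ injects into $\bigoplus_{v\in S}H^2(L_v)$ \cite[Lemma 2.2 and Korollar 4.3]{Sch2}.
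\item[(S2)] Let $G$ be a finitely presented pro-$\ell$ group, with $\ell$ odd and $H^2(G)\ne0$. Suppose that $H^1(G)=U\oplus V$, that the cup product vanishes on $V\otimes V$, and that it maps $U\otimes V$ onto $H^2(G)$. Then $G$ has cohomological dimension $2$ \cite[Theorem 5.5]{Sch1}.
\end{itemize}

\begin{prop}\label{mild}
Let $(S_1,S_2,T)$ be a frame of $L$ and let $T'\subset T$. In $L_S^{T'}/L$, every place of $S$ has infinite ramification index. A finite place $w\notin T'$ has infinite local degree if it is not neutral, or if $(S_1,S_2,T\cup\{w\})$ is a frame. The last case includes all $w\in T\setminus T'$.
\end{prop}

\begin{proof}
Put $G=\Gal(L_S^{T'}/L)$, so that $\chi_1,\chi_2\in H^1(G)$. Apply Lemma \ref{exist} with $C_v=\ker\chi_{i,v}$ on $S_i$, with $C_v=1$ on $S_{3-i}$, and with $C_v=L_v^\times/\ell$ on $T$. Since $B_i=1$, there is a character unramified outside $S\cup T$ with arbitrary components at $T$, and with arbitrary components modulo $\chi_{i,v}$ at the places $v\in S_i$. In particular
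\begin{equation}\label{onto}
H^1(G)\longrightarrow\bigoplus_{v\in S_i}H^1(L_v)/\langle\chi_{i,v}\rangle\quad\text{is onto.}
\end{equation}
For $v\in S$, the space $H^1(L_v)$ has dimension $2$. The cup product is a non-degenerate alternating form on it, with values in $H^2(L_v)\simeq\F_\ell$. By \eqref{onto} and (F1), the image of $\chi_i\cup H^1(G)$ in $\bigoplus_{S}H^2(L_v)$ is $\bigoplus_{S_i}H^2(L_v)$, and the image of $\chi_1\cup\chi_2$ is zero.

The hypothesis of (S1) holds for $T'$ because $B_1=1$. So $H^2(G)\simeq\bigoplus_SH^2(L_v)$, which is finite and non-zero. The group $H^1(G)$ is finite by class field theory. Thus (S2) applies with $V=\langle\chi_1,\chi_2\rangle$ and any complement $U$. It follows that $G$ is torsion-free, and that its non-trivial closed subgroups are infinite.

For $v\in S$, the map $H^1(G)\to H^1(L_v)$ is onto by \eqref{onto}, so the inertia group is non-trivial. A place which is not neutral has a non-trivial decomposition group. Finally, suppose that $(S_1,S_2,T\cup\{w\})$ is a frame. The first paragraph, applied to this frame, gives a character unramified outside $S$, zero at $T\setminus\{w\}$ and non-zero at $w$. It belongs to $H^1(G)$, so $w$ does not split.
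\end{proof}

\subsection{} A \emph{framed tower} consists of a GS-tower $\LL/K$, a layer $L$, and a frame $(S_1,S_2,T)$ of $L$ whose places all split in $\LL/L$. Its \emph{weight} is
$$\omega=g_K^*+\frac1{2[L:K]}\sum_{v\in S}\log\N v .$$

\begin{lemma}\label{lift}
In a framed tower, the places above $S_1$, $S_2$ and $T$ form a frame of every layer $L'\supset L$. The weight is unchanged.
\end{lemma}

\begin{proof}
Only (F2) needs proof. If $B_i$ were non-trivial for $L'$, it would contain a non-trivial element fixed by the $\ell$-group $\Gal(L'/L)$. By Lemma \ref{descent} this element comes from $L^\times/\ell$. As $L'/L$ is unramified and split at $S$, it lies in the group $B_i$ of $L$, a contradiction.
\end{proof}

The following proposition is the inductive step of the construction. The number $\eta$ in it may be arbitrarily small.

\begin{prop}\label{step}
Consider a framed tower as above, of weight $\omega$. Let $Y$ be a finite set of finite places of $K$, and let $\delta,\eta>0$. For every large layer $L'$ there are a GS-tower $\LL'$ with $L'\subset\LL'\subset\LL$, and sets $S_i'\supset S_i(L')$, such that:
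\begin{enumerate}
\item $\LL'$, $L'$ and $(S_1',S_2',T(L'))$ form a framed tower, whose weight lies in $[\omega+\eta/4,\ \omega+\eta/2]$;
\item $(S_1',S_2',T(L')\cup\{w\})$ is a frame for all but at most $\delta[L':K]$ of the neutral places $w\in Y(L')$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n=[L':K]$, and lift the frame to $L'$ by Lemma \ref{lift}. Choose $m\ge1$ with $2\#Y(3/4)^m\le\delta/2$. Let $Z$ consist of $Y$ and the places under $S\cup T$. Apply Proposition \ref{nonres} with $a=\eta/(4m)$, $b=\eta/(2m)$ and $(\chi,\chi')=(\chi_i,\chi_{3-i})$. This gives sets $\PP_i$ for $i=1,2$. Draw $m$ independent random places from $\PP_i$. If there are repetitions, complete them arbitrarily to a subset $Q_i\subset\PP_i$ with exactly $m$ elements. Put $S_i'=S_i(L')\cup Q_i$. By $(*)$ we obtain a frame, and the weight increases by an amount between $ma=\eta/4$ and $mb=\eta/2$.

Let $w\in Y(L')\setminus T(L')$ be neutral, and let $B_i(w)$ be the group $B_i$ of the triple $(S_1(L'),S_2(L'),T(L')\cup\{w\})$. By (F2), the valuation at $w$ modulo $\ell$ is injective on $B_i(w)$. So $B_i(w)$ is either trivial, or generated by a class $\alpha_{i,w}\in V^Z(L')$ of valuation $1$ at $w$. For fixed $i$ these classes are distinct, as their valuations show. By $(*)$, the triple in (2) is a frame provided that each $\alpha_{i,w}$ which exists is not an $\ell$-th power at some place of $Q_{3-i}$.

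There are at most $n\#Y$ places $w$. By Proposition \ref{nonres}, the expected number of those for which this fails is at most $2n\#Y(3/4)^m+O(1)$. This is at most $\delta n$ for large $n$, so some choice of $Q_1,Q_2$ satisfies (2). Since $m$ does not depend on $L'$, Lemma \ref{cut} provides $\LL'$ in which $Q_1\cup Q_2$ splits over $L'$.
\end{proof}

\subsection{} It remains to construct a first framed tower. Only neutral places can be added to $T$. To reach every prime support, we therefore need a neutral place above every place of $k$.

\begin{prop}\label{base}
Let $k$ and $T_0$ be as in Theorem \ref{D}. One can choose $\ell$, a finite extension $K/k$, and $\chi_1,\chi_2$ as in \S4.1, so that:
\begin{enumerate}
\item $K$ lies in the solvable closure of $k$, and $T_0$ and the archimedean places split in $K/k$;
\item there is a framed tower with $L=K$ and $T=T_0(K)$;
\item every finite place of $k$ lies under a neutral place of $K$.
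\end{enumerate}
\end{prop}

\begin{proof}
Take a prime $\ell$ larger than the norm of some $u\in T_0$. Then $\ell$ is odd, it is not the characteristic, and $\mu_\ell\not\subset k_u$. Let $k_1$ be given by Lemma \ref{start}. By the Grunwald--Wang theorem \cite[Chapter X]{AT}, there is a cyclic extension $K/k_1$ of degree $\ell^3-1$, split at $T_0$ and at the archimedean places. (In the special case of that theorem, take a subextension of one of twice this degree.) Then (1) holds and $\mu_\ell\not\subset K$. Composing the tower of Lemma \ref{start} with $K$ gives a GS-tower $\LL/K$ in which $T=T_0(K)$ splits.

We shall choose finitely many places, one after another, by the Chebotarev theorem. Each time we also require the new place to split in a large layer of $\LL$, and then shrink $\LL$ by Lemma \ref{cut}. In this way all the chosen places split in $\LL$.

Put $\Delta=\Gal(K/k_1)$. Choose a place of $k_1$, not above $T_0$ or $\ell$, which splits in $K(\mu_\ell,V^T(K)^{1/\ell})$. Let $s_1$ be a place of $K$ above it. Apply Lemma \ref{exist}, with $C_{s_1}$ the image of the units and $C_v$ the whole group for $v\in T$. It gives $\psi_1\in H^1(K)$, ramified exactly at $s_1$ and zero at $T$. Similarly, choose a new place of $k_1$ which splits in $K(\psi_1,\mu_\ell,V^{T\cup\Delta s_1}(K)^{1/\ell})$, and let $s_2$ lie above it. We obtain $\psi_2$, ramified exactly at $s_2$ and zero at $T\cup\Delta s_1$. For $i=1,2$, all the conjugates of $\psi_i$ under $\Delta$ are then zero at $T\cup\Delta s_{3-i}$.

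An isomorphism $\Delta\simeq\F_{\ell^3}^\times$ defines an idempotent $e$ of the semisimple algebra $\F_\ell[\Delta]$, with $\F_\ell[\Delta]e\simeq\F_{\ell^3}$. The non-zero elements of this field are the $\sigma e$ with $\sigma\in\Delta$. Put $\chi_i=e\psi_i$. The conjugates of $\psi_i$ ramify at distinct places, so the ramification set $S_i$ of $\chi_i$ is a non-empty subset of $\Delta s_i$. Hence every non-trivial combination of $\chi_1,\chi_2$ is ramified, and $(S_1,S_2,T)$ satisfies (F1).

To prove (3), let $v$ be a finite place of $K$, and consider the linear map
$$\F_\ell[\Delta]e\longrightarrow H^1(K_v)^2,\qquad x\longmapsto\big((x\psi_1)_v,(x\psi_2)_v\big).$$
If $v\notin\Delta s_1\cup\Delta s_2$, both components are unramified. Otherwise one of them is zero and $\dim H^1(K_v)=2$. In either case the rank is at most $2$, while the source has dimension $3$. So the kernel contains some $\sigma e$, and $\sigma^{-1}v$ is neutral.

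Finally we arrange (F2). Suppose that $1\neq\alpha\in B_i$, and let $L$ be a large layer. The character $\chi_{3-i}$ is non-trivial over $L(\chi_i,\mu_\ell)$. By Lemma \ref{descent}, $\alpha$ is not an $\ell$-th power in $L(\chi_1,\chi_2,\mu_\ell)$. So there is a new place $\qg$ of $K$ which splits in $L(\chi_i,\mu_\ell)$, has $\chi_{3-i,\qg}\ne0$, and at which $\alpha$ is not an $\ell$-th power. Add it to $S_{3-i}$. By $(*)$, the finite group $B_i$ becomes smaller and $B_{3-i}$ is unchanged. After finitely many steps both are trivial.
\end{proof}

\section{Proof of Theorems \ref{C} and \ref{D}}

\subsection{The unramified layers} Start from the framed tower of Proposition \ref{base}. Call its GS-tower $\LL_0$, its layer $L_0=K$ and its weight $\omega_0$. Put $\gamma_0=\max(0,\omega_0)/[K:k]$. Given $\gamma>\gamma_0$, put $\omega=[K:k]\gamma$. Enumerate the finite places of $k$ outside $T_0$ as $u_1,u_2,\dots$.

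We construct by induction framed towers $(\LL_j,L_j,S_1^{(j)},S_2^{(j)},T^{(j)})$ of weights $\omega_j<\omega$, with $L_{j-1}\subset L_j\subset\LL_j\subset\LL_{j-1}$. Let $j\ge1$.

If $u_j\in P$, choose a neutral place $v_j$ of $K$ above it. By Lemma \ref{cut} we may shrink $\LL_{j-1}$, keeping $L_{j-1}$ inside it, so that $v_j$ has finite local degree $f$ in $\LL_{j-1}/K$. If $u_j\notin P$, put $f=1$.

Apply Proposition \ref{step} with $Y$ the set of places above $u_1,\dots,u_j$, with $\delta=1/(2jf)$ and with $\eta=\omega-\omega_{j-1}$. Take the layer $L_j$ so large that $[L_j:K]\ge j$ and, if $u_j\in P$, that $v_j$ has local degree $f$ in it. We obtain $\LL_j$ and a frame
\begin{equation}\label{framej}
\big(S_1^{(j)},\,S_2^{(j)},\,T^{(j-1)}(L_j)\big).
\end{equation}
If $u_j\notin P$, put $T^{(j)}=T^{(j-1)}(L_j)$. If $u_j\in P$, then $L_j$ has $[L_j:K]/f>\delta[L_j:K]$ places above $v_j$. They are all neutral, and they split in $\LL_j/L_j$. So one of them, say $w_j$, can be added to the frame, and we put $T^{(j)}=T^{(j-1)}(L_j)\cup\{w_j\}$.

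We have $0<\omega-\omega_j\le\frac34(\omega-\omega_{j-1})$. So the induction continues, and $\omega_j\to\omega$.

\subsection{The ramified extensions} Each $u\in T_0$ splits in $L_j/k$. Choose a set $X_{u,j}$ of places of $L_j$ above $u$ with
$$\#X_{u,j}=\max\big(1,\lceil x_u[L_j:k]\rceil\big).$$
We can do this so that $X_{u,j}\subset X_{u,j-1}(L_j)$ for $j\ge2$. Let $T_j'\subset T^{(j-1)}(L_j)$ consist of the sets $X_{u,j}$ and of the places above those $w_i$ with $i<j$. Let $S^{(j)}=S_1^{(j)}\cup S_2^{(j)}$.

Apply Proposition \ref{mild} to the frame \eqref{framej} and to $T_j'$. Only finitely many places occur in the list below. So there is a finite Galois $\ell$-extension $M_j/L_j$, unramified outside $S^{(j)}$ and split at $T_j'$, in which:
\begin{itemize}
\item[(a)] each place of $S^{(j)}$ has ramification index at least $j$;
\item[(b)] each place above $u\in T_0$ and outside $X_{u,j}$ has local degree at least $j$;
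\item[(c)] for $i\le j$ and $u_i\notin P$, all but at most $[L_j:K]/j$ of the places above $u_i$ have local degree at least $j$.
\end{itemize}

Put $N_j=M_1\cdots M_j$. This is a Galois $\ell$-extension of $L_j$, tame and unramified outside $S^{(j)}$, and it still satisfies (a), (b) and (c). It lies in the solvable closure of $k$. It is unramified over $k$ at $T_0$ and, since $\ell$ is odd, at the archimedean places. The degrees $d_j$ tend to infinity, so the $N_j$ form a tower once repetitions are deleted.

\subsection{The invariants} A place of $X_{u,j}$ lies above $X_{u,i}$ for every $i\le j$, so it splits in $N_j/L_j$. In particular there is no constant extension in the case $(FF)$. We obtain $(x_u+o(1))d_j$ places of norm $\N u$ above $X_{u,j}$. By (b), there are at most $d_j/j$ other places above $u$. This proves (2).

By \eqref{RH} and (a),
$$0\le\omega_j-\frac{g^*_{N_j}}{[N_j:K]}\le\frac{\omega_j-g_K^*}{j}.$$
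Hence $g_{N_j}/[N_j:K]\to\omega$, which is (1).

If $u_i\in P$, then $w_i$ splits in $M_j/L_i$ for all $j>i$. So a place of $N_i$ above $w_i$ splits in every $N_j/N_i$ with $j>i$. If $q$ is its norm, then $\phi_{u_i,q}\ge1/(d_i\gamma)>0$. This is (3).

If $u_i\notin P$ and $j\ge i$, then (c) shows that $N_j$ has at most $2d_j/j$ places above $u_i$. This gives (4), and Theorem \ref{D} is proved. \qed

\medskip
For Theorem \ref{C}, take $k=\mathcal Q$ and $T_0=\{u\}$, where $u$ is a fixed finite place, of norm $r$ in the case $(FF)$. Fix $\gamma>\gamma_0$. Given a set $P'$ of finite places, take $P=P'\setminus\{u\}$. Put $x_u=1$ if $u\in P'$, and $x_u=0$ otherwise. The field $\bigcup N_j$ has prime support $P'$, and $\phi_\infty=1/\gamma$. \qed

\section{Proof of Theorem \ref{A}}

\subsection{Function fields} Take $k=\F_r(t)$, and let $T_0$ consist of one place $u_q$ of norm $q$ for each $q\in\Sigma\cup\{r\}$. Fix $\gamma>\gamma_0$ and put $\varepsilon=1/\gamma$. Theorem \ref{D}, with $x_{u_q}=\gamma a_q$ and $P=\emptyset$, gives the required field.

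\subsection{Archimedean places} For number fields we must also realise an arbitrary, possibly irrational, proportion of real places.

\begin{lemma}\label{sign}
Let $P_0$ be a finite non-empty set of primes. There are a finite set $R$ of primes and a constant $c_0$ with the following property. For every $t\in[0,1]$ there is a tower $\{E_j\}$ of number fields, split at $P_0$ and unramified at the primes outside $R$, such that $\Phi_\R(E_j)/n_{E_j}\to t$ and $g_{E_j}/n_{E_j}\to c$ for some $c\le c_0$.
\end{lemma}

\begin{proof}
Here $\ell=2$. Lemma \ref{start} gives a real quadratic field $F$ and a totally real GS-tower $\LL/F$ in which $P_0$ splits. Let $C$ be a cyclic cubic field in which $P_0$ splits, and let $\sigma$ generate $\Gal(\LL C/\LL)$. For an $\F_2[\sigma]$-module $V$, let $V^-$ be the kernel of $1+\sigma+\sigma^2$. The functor $V\mapsto V^-$ is exact, and $V^-$ is trivial exactly when $\sigma$ acts trivially on $V$.

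Let $L$ be a layer, with group $\Gamma$ over $F$. Since $\sigma$ acts trivially on the groups $H^i(\Gamma,\mu_2)$, inflation--restriction gives
\begin{equation}\label{minus}
\big((FC)^\times/2\big)^-=\Big(\big((LC)^\times/2\big)^-\Big)^\Gamma .
\end{equation}
For a finite set $S$ of odd places of $F$ not above $P_0$, let $B(L)$ be the group of classes in $V^{P_0}(LC)$ which are squares at all places above $S$.

Start with $S=\emptyset$. By \eqref{minus}, a non-trivial $\alpha\in B(F)^-$ is not a square in any $LC$. So, for a large layer $L$, there is a new odd place of $F$, not above $P_0$ and split in $LC$, such that $\alpha$ is not a square at some place above it. Add it to $S$, and cut $\LL$ by Lemma \ref{cut} so that it splits. After finitely many steps $B(F)^-=1$, and $S$ splits in $\LL$. The argument of Lemma \ref{lift}, with \eqref{minus} in place of Lemma \ref{descent}, shows that $B(L)^-=1$ for every layer $L$. Thus $\sigma$ acts trivially on $B(L)$. In particular an element of $B(L)$ has the same sign at the three places of $LC$ above any real place of $L$.

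Let $W$ be any set of real places of $L$. Apply Lemma \ref{exist} to $LC$, with $C_v=1$ above $S$, and with $C_v$ the whole group above $P_0$ and at the real places. Take for $\psi_v$ the sign character at two of the three places above each place of $W$, and zero elsewhere. The hypothesis of the lemma holds by the preceding paragraph. The resulting character and its conjugates under $\sigma$ cut out an elementary abelian $2$-extension of $LC$. This extension is split at $P_0$, unramified at the finite places outside $S$, and complex exactly above $W$.

Take a strictly increasing sequence of layers $L_j$. Choose sets of real places $W_j\supset W_{j-1}(L_j)$ with $\#W_j=\lfloor(1-t)n_{L_j}\rfloor$. Let $E_j$ be the compositum of the extensions attached to $W_1,\dots,W_j$. Its complex places are exactly those above $W_j$, so $\Phi_\R(E_j)/n_{E_j}\to t$. The extension $E_j/FC$ is tame, and unramified at the finite places outside $S$. So the non-decreasing sequence $g_{E_j}/n_{E_j}$ is bounded independently of $t$. Take for $R$ the primes which ramify in $FC$ or lie under $S$.
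\end{proof}

\subsection{Number fields} We may assume that $\Sigma\ne\emptyset$. Put $a_\infty=a_\R+2a_\C$. If $a_\infty=0$ then all the $a_q$ vanish, and the maximal abelian extension of $\Q$ will do. So let $a_\infty>0$. Let $P_0$ be the set of primes dividing an element of $\Sigma$. Apply Lemma \ref{sign} with $t=a_\R/a_\infty$, obtaining $R$, $c_0$, $\{E_j\}$ and $c$.

Fix an integer $D$ with $(1-\theta)D\ge\sum_{p^m\in\Sigma}m$. The integers $b_q=\lceil Da_q/a_\infty\rceil$ satisfy $\sum_mm\,b_{p^m}\le D$ for each $p$. By weak approximation and Krasner's lemma, there is a totally real field $k$ of degree $D$, unramified at $P_0\cup R$, with at least $b_q$ places of norm $q$ for each $q\in\Sigma$. (Irreducibility of the defining polynomial is imposed at one further prime.) There are only finitely many possibilities for $(b_q)$. So $k$ can be taken from a finite list depending only on $\Sigma$ and $\theta$.

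Let $T_0$ be the set of places of $k$ above $P_0\cup R$. Choose $x_u\in[0,1]$ with
$$\sum_{u\in T_0,\ \N u=q}x_u=Da_q/a_\infty\qquad(q\in A_f).$$
Put $\gamma=D(1/a_\infty-c)$. Since $a_\infty\le3\varepsilon$ and $c\le c_0$, we can fix $\varepsilon$, depending only on $\Sigma$ and $\theta$, so that $\gamma>\gamma_0$ for every field in the list. Theorem \ref{D} with $P=\emptyset$ gives totally real fields $N_j$, unramified at $R$, such that
$$\frac{g_{N_j}}{n_{N_j}}\to\frac1{a_\infty}-c,\qquad\frac{\Phi_q(N_j)}{n_{N_j}}\to\frac{a_q}{a_\infty}\quad(q\in A_f).$$
Moreover $N_j$ has $o(n_{N_j})$ places above each prime outside $P_0$.

Put $K_j=N_jE_j$. The discriminants of $N_j$ and $E_j$ are coprime. So these fields are linearly disjoint, and
$$\frac{g_{K_j}}{n_{K_j}}=\frac{g_{N_j}}{n_{N_j}}+\frac{g_{E_j}}{n_{E_j}}\longrightarrow\frac1{a_\infty}.$$
A prime $p\in P_0$ splits in $E_j$, so $\Phi_q(K_j)/n_{K_j}=\Phi_q(N_j)/n_{N_j}$ for every power $q$ of $p$. Above any other prime, $K_j$ has $o(n_{K_j})$ places. Finally $\Phi_\R(K_j)/n_{K_j}\to t$, because $N_j$ is totally real. Hence $\KK=\bigcup K_j$ satisfies $\phi_q(\KK)=a_q$ for all $q\in A$. \qed

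\subsection{Proof of Corollary \ref{B}} The first assertion follows from Theorem \ref{A} and \eqref{triv}. For the second, note that each tower constructed above lies in the solvable closure of a number field. For such towers, Griffon, Lebacque and R\'emond \cite[Th\'eor\`eme 4]{GLR} proved that the Brauer--Siegel ratio tends to
$$1+\sum_{q\in A_f}\phi_q\log\frac q{q-1}-\phi_\R\log2-\phi_\C\log2\pi .$$
Let $x\ge0$ be small. If $\phi_\R=x$ and all the other invariants vanish, the limit is $1-x\log2$. If instead $\phi_\R=x$, $\phi_2=\phi_3=3x/4$ and the others vanish, it is $1+x(\frac34\log3-\log2)$. Since $\frac34\log3>\log2$, these values fill a neighbourhood of $1$. \qed

\subsection{Remarks on the hypotheses}\label{remarks} Suppose that the ratios $a_q/a_\infty$, for $q\in\Sigma$, are rational. Taking for $D$ a common denominator, the proof of Theorem \ref{A} also works with $\theta=1$, and $\varepsilon$ then depends on $\Sigma$ and $D$. So, up to scaling, a finitely supported family satisfying \eqref{triv} is left undecided only if equality holds for some $p$ and one of these ratios is irrational. We have not estimated $\varepsilon$. Finding its best value would include determining the smallest limit of root discriminants in a tower.

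For number fields, the finiteness of the support cannot be replaced by any condition of sparseness or decay. Indeed, enumerate the number fields other than $\Q$ as $F_1,F_2,\dots$. By the theorems of Jordan and Chebotarev, there are arbitrarily large primes $p_i$ which are not the norm of a place of $F_i$. If $\KK$ contains $F_i$, then $\phi_{p_i}(\KK)=0$. So no support contains the set $\{p_1,p_2,\dots\}$, which can be as sparse as we like. By Theorem \ref{C}, this set is nevertheless a prime support.

\end{document}
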